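\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{Constraint equations for $3+1$ vacuum Einstein equations with a translational space-like Killing field: large data and the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\q}[1]{\mathcal{#1}}
\newcommand{\wht}[1]{\widetilde{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\maketitle

\begin{abstract}
We construct large asymptotically flat initial data for the vacuum Einstein equations with a translational space-like Killing field. The constraint equations have a solution for all smooth decaying wave map data with $\int(|\dot u|+|\nabla u|)^2<4\pi$, and the constant $4\pi$ is optimal. The solutions have the second order expansion at infinity that Huneau obtained for small data. The proof is not perturbative: the second fundamental form is a positive superposition of tensors carried by geodesics.
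\end{abstract}

\section{Introduction}

A vacuum space-time which is invariant under a space-like translation is described by a $2+1$ dimensional metric coupled to a wave map. Its initial data live on $\R^2$ and are asymptotic to a cone. Huneau solved the corresponding constraint equations for small data in \cite{H1}, where the large data case is stated as an open problem. In \cite{H2}, again for small data, she found the next term of the expansion at infinity, which involves the angular momentum and the center of mass.

The later constructions of Huneau and Luk \cite{HL} and of Touati \cite{T} allow large higher order norms. They concern maximal slices and compactly supported data with zero total momentum, small in $W^{1,\infty}$ and in $W^{1,4}$ respectively. The compact case is studied in \cite{GH}. We are not aware of a large data result for the coupled system on $\R^2$, apart from the symmetric cases where it reduces to a Poisson equation or to ordinary differential equations.

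Some bound on the data is to be expected, since the deficit angle of a cone is less than $2\pi$; see \cite{DJH,AV,W}. In this paper we replace the smallness assumption of \cite{H2} by an explicit, scale invariant integral condition whose constant is optimal.

\subsection{Reduction of the Einstein equations}

A metric with the Killing field $\partial_3$ has the form $e^{-2\gamma}\mathbf g+e^{2\gamma}(dx^3+A_\alpha dx^\alpha)^2$, with $\mathbf g$ Lorentzian on $\R^{1+2}$. In vacuum, $dA$ derives from a twist potential $\omega$. The pair $u=(\gamma,\omega)$ is then a wave map into the hyperbolic plane with metric $2d\gamma^2+\frac12e^{-4\gamma}d\omega^2$, and $\mathbf R_{\alpha\beta}=\partial_\alpha u\cdot\partial_\beta u$ (see \cite{CB}, Appendix VII). Products of derivatives of $u$ are taken in this target metric.

\subsection{Constraint equations}

We use the variables of \cite{H2}. The initial metric is $g=e^{2\lambda}\delta$, the second fundamental form is $e^{\lambda}(H+\frac\tau2\delta)$ with $H$ traceless, and the normal derivative of $u$ is $e^{-\lambda}\dot u$. We set
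$$\mu=\tfrac12\left(\dot u^2+|\nabla u|^2\right),\qquad j=\dot u\cdot\nabla u,$$
so that $|j|\le\mu$. The constraints are
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_iH_{ik}+H_{ik}\partial_i\lambda=-j_k+\frac12\partial_k\tau-\frac12\tau\partial_k\lambda,\\[2pt]
\Delta\lambda+\mu+\frac12|H|^2-\frac14\tau^2=0.
\end{array}\right.
\end{equation}
In terms of the symmetric tensor $\Pi=\frac\tau2I-H$, they become
\begin{align}
\dv\Pi-(\tr\Pi\,I-\Pi)\nabla\lambda&=j,\label{mom}\\
\det\Pi-\Delta\lambda&=\mu.\label{ham}
\end{align}
The only algebraic property of the sources that we use is $|j|\le\mu$.

In \cite{H1,H2}, $\tau$ is prescribed up to finitely many parameters and \eqref{mom} is solved as an elliptic system. We shall instead solve \eqref{mom} with $\Pi\ge0$. The term $\det\Pi$ in \eqref{ham} then has a sign, and it can only decrease the curvature of $g$.

Several ingredients come from earlier work. Inverting a divergence by superposing solutions carried by curves was used for the constraints near flat data by Mao and Tao \cite{MT}. Positive tensors given by second moments of a kinetic density, and their determinants, are studied by Serre \cite{S}. The monotonicity of the holonomy in Lemma \ref{hol} is a continuous version of an argument of Carroll, Farhi, Guth and Olum \cite{CFGO}; see also \cite{MS}. Lemma \ref{length} is related to the length estimates of Aleksandrov and Strel'tsov \cite{AS}, and uses an inequality of Radon in the manner of Reshetnyak \cite{R}. We prove the versions that we need.

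\section{Preliminaries}

\subsection{Notation and weighted spaces}

We write $(r,\theta)$ for polar coordinates, $(e_r,e_\theta)$ for the polar frame, $B_r$ for the disc of radius $r$, and $\langle x\rangle=\sqrt{1+|x|^2}$. The cut-off $\chi(r)\in[0,1]$ is smooth, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. We put
$$v=v(\psi)=(\cos\psi,\sin\psi),\qquad v^\perp=\partial_\psi v,$$
$$M_\theta=e_r\otimes e_r-e_\theta\otimes e_\theta,\qquad N_\theta=e_r\otimes e_\theta+e_\theta\otimes e_r.$$
A smooth function $f$ belongs to $C^\infty_\delta$ if $|\nabla^nf|\le C_n\langle x\rangle^{-\delta-n}$ for all $n$.

We also use the cylindrical coordinates $z=(s,\theta)$, where $s=\ln r$ is called the level. Then $g=e^{2\Phi}(ds^2+d\theta^2)$ with $\Phi=s+\lambda$. The angle between $e_r$ and $v$ is $\phi=\psi-\theta\in[-\pi,\pi]$. A hat on a density denotes multiplication by $r^2$, and we set
$$p=r\Pi(e_r,e_r),\qquad q=r\Pi(e_r,e_\theta),\qquad w=r\Pi(e_\theta,e_\theta).$$
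The system \eqref{mom}--\eqref{ham} is conformally covariant, and reads
\begin{equation}\label{cyl}
\begin{aligned}
p_s+q_\theta&=w\Phi_s-q\Phi_\theta+\hat j\cdot e_r,\\
q_s+w_\theta&=p\Phi_\theta-q\Phi_s+\hat j\cdot e_\theta,\\
\Phi_{ss}+\Phi_{\theta\theta}&=pw-q^2-\hat\mu.
\end{aligned}
\end{equation}

\subsection{Holonomy along circles}

Let $\lambda$ and $\Pi$ be smooth, and let $\mu,j$ be defined by \eqref{mom}--\eqref{ham}. The parallel transport of null directions along $\partial B_r$ is given by
\begin{equation}\label{transp}
\frac{d\psi}{d\theta}=x\cdot\big(\Pi v(\psi)-\nabla\lambda\big),\qquad x=re_r(\theta).
\end{equation}
Its return map $h_r:\psi(0)\mapsto\psi(2\pi)$ is the lift to $\R$ of a M\"obius transformation of the circle. The rotation angle $\varrho(h)=\lim h^n(\psi)/n$ of such a lift is continuous in $h$ and invariant under conjugation. We set
$$A_r=-\int_{B_r}\Delta\lambda,\qquad L_r=\int_0^{2\pi}|\Pi x|\,d\theta,\qquad D_r=A_r+\sqrt{L_r^2+\pi^2}-\pi.$$

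\begin{lm}\label{hol}
Assume $|j|\le\mu$.
\begin{enumerate}
\item[(i)] We have $\id\le h_r\le\id+A_r+L_r$.
\item[(ii)] If $h_r<\id+2\pi$, the same holds for all smaller radii, and $\int_{B_r}\sqrt{\mu^2-|j|^2}\le\varrho(h_r)$.
\item[(iii)] If $h_r<\id+2\pi$ and $D_r\le\pi$, then $\varrho(h_r)\le D_r$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) The upper bound follows from \eqref{transp}. Let $V=\Pi v-\nabla\lambda$, $X_1=\partial_1-V_2\partial_\psi$ and $X_2=\partial_2+V_1\partial_\psi$. We have $\Pi v\wedge\Pi v^\perp=\det\Pi$ and $\nabla\lambda\wedge\Pi v^\perp=v\cdot(\tr\Pi\,I-\Pi)\nabla\lambda$. Hence
$$[X_1,X_2]=(\dv V+V\wedge\partial_\psi V)\,\partial_\psi=(\mu+j\cdot v)\,\partial_\psi.$$
Let $X_r,X_\theta$ be the corresponding lifts of $\partial_r,\partial_\theta$. The field $X_\theta$ generates \eqref{transp}. We replace $\psi$ by the coordinate $\xi$ defined by $X_r\xi=0$ and $\xi=\psi$ at $r=0$. Then
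$$X_\theta=\partial_\theta+G\partial_\xi,\qquad G(r,\theta,\xi)=\int_0^rY(r',\theta,\xi)\,r'dr',$$
where $Y\partial_\xi=(\mu+j\cdot v)\partial_\psi$. Thus $G$ is nonnegative and nondecreasing in $r$. Since $h_r$ is conjugate to the return map of $\xi'=G$, we obtain (i) and the first claim of (ii).

(ii) For a vector field $Y\partial_\xi\ge0$ on the circle, the harmonic mean $[Y]=2\pi/\int Y^{-1}d\xi$ does not depend on the coordinate. It is concave and homogeneous in $Y$, and $[\mu+j\cdot v]=\sqrt{\mu^2-|j|^2}$. Therefore
$$\int_0^{2\pi}[G(r,\theta,\cdot)]\,d\theta\ge\int_{B_r}\sqrt{\mu^2-|j|^2}.$$
Let $g_\theta$ be the flow of $\xi'=G$, so that $\id\le g_\theta<\id+2\pi$. As long as $g_\theta$ has a fixed point, $G$ vanishes there and $[G]=0$. Afterwards $g_\theta$ is elliptic, so
$$k_\theta(g_\theta(\xi))=k_\theta(\xi)+\varrho(g_\theta)$$
for a smooth family of lifted circle diffeomorphisms $k_\theta$. We differentiate in $\theta$ and integrate against the $g_\theta$-invariant measure $\partial_\xi k_\theta\,d\xi$. By the Cauchy--Schwarz inequality,
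$$\frac{d}{d\theta}\varrho(g_\theta)=\frac1{2\pi}\int_0^{2\pi}(\partial_\xi k_\theta)^2G\,d\xi\ge[G].$$
Integrating in $\theta$ gives (ii).

(iii) We view $y=\Pi x$ as a complex number. Let $\Theta(\theta)$ and $\zeta(\theta)$ be the averages of $\psi(\theta)-\psi(0)$ and of $e^{i\psi(\theta)}$ over $\psi(0)\in[0,2\pi]$. By the mean value property, $\zeta$ is the image of $0$ under the M\"obius flow. Hence
$$\zeta'=-ir\lambda_r\zeta+\tfrac i2(\bar y\zeta^2+y),\qquad\Theta'=-r\lambda_r+\mathrm{Re}(\bar y\zeta).$$
Let $T=|\zeta|$, let $T_*=\max T$, and let $\varpi$ be the angle between $y$ and $\zeta$. Then $|T'|=\frac12|y|(1-T^2)|\sin\varpi|$ and $T|\cos\varpi|+\sqrt{T_*^2-T^2}\,|\sin\varpi|\le T_*$. Since $T(0)=0$,
\begin{align*}
\Theta(2\pi)-A_r&\le T_*L_r-\int_0^{T_*}\frac{2\sqrt{T_*^2-T^2}}{1-T^2}\,dT\\
&=T_*L_r+\pi\sqrt{1-T_*^2}-\pi\le\sqrt{L_r^2+\pi^2}-\pi.
\end{align*}
So $0\le\Theta(2\pi)\le D_r\le\pi$. We may assume $\varrho(h_r)>0$, so that $h_r$ is elliptic. Its matrix in $SU(1,1)$ has trace $2\cos(\varrho(h_r)/2)$. The diagonal entries of this matrix have modulus at least $1$ and arguments $\pm\Theta(2\pi)/2$. Hence $\varrho(h_r)\le\Theta(2\pi)$.
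\end{proof}

\subsection{Geodesics when the positive curvature is less than $2\pi$}\label{secgeo}

In this subsection $\eta>0$, and $\Omega\in L^\infty_{loc}$ satisfies $\int\Omega_+\le2\pi-\eta$ and $\int|\Omega|\le4\pi$. We consider
\begin{equation}\label{pot}
\lambda(x)=-\frac1{2\pi}\int\ln\frac{|x-y|}{\langle y\rangle}\,\Omega(y)\,dy.
\end{equation}
Curves are parametrized by the \emph{Euclidean} arc length $\ell$, and their tangent is $v(\psi)$. The geodesic curvature for $g$ is the measure $\varkappa\,d\ell$, where $\varkappa=\dot\psi-\nabla\lambda\cdot v^\perp$. Geodesics are thus the orbits of
$$\q Y=v\cdot\nabla_x+(\nabla\lambda\cdot v^\perp)\,\partial_\psi.$$
This field is locally log-Lipschitz, so it has a unique, locally H\"older flow.

Consider a finite connected plane graph with $C^2$ edges. Let $U$ be its unbounded face, and let $\beta_i$ be the angles of $U$ at its corners. The Gauss--Bonnet formula gives
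\begin{equation}\label{GB}
2\pi-\int_{\R^2\setminus U}\Omega=\int_{\partial U}\varkappa\,d\ell-\sum_i(\pi-\beta_i),
\end{equation}
where $\partial U$ is run through with $U$ on the right.

\begin{lm}\label{closed}
For a closed piecewise $C^2$ curve, the sum of $\int|\varkappa|\,d\ell$ and of the absolute turning angles at the corners is at least $\eta$.
\end{lm}

\begin{proof}
We round the corners and perturb the curve so that it has only transversal double points. This increases the sum by an arbitrarily small amount. Then all $\beta_i<\pi$, and each edge occurs at most once in $\partial U$, because the winding number jumps across it. We conclude by \eqref{GB}.
\end{proof}

\begin{lm}\label{noreturn}
Assume $\int_0^{2\pi}(1+R\lambda_r(R,\theta))_-\,d\theta+\int_{|x|>R}\Omega_+<\frac\pi4$. A geodesic which leaves $B_R$ with $|\phi|\le\frac\pi4$ never meets $\overline{B_R}$ again.
\end{lm}

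\begin{proof}
Otherwise, consider the graph formed by $\partial B_R$ and by the geodesic up to its first return. By uniqueness of geodesics, the self-intersections are transversal and finite in number. All $\beta_i\le\pi$. If $\partial U$ contains no arc of the circle, \eqref{GB} gives $\int\Omega_+\ge2\pi$, which is false. So $\partial U$ has a corner at the exit point, with $\beta_i\le\frac{3\pi}4$. Since $\int(1+R\lambda_r)\,d\theta=2\pi-\int_{B_R}\Omega$, we get
$$2\pi-\int_{\R^2\setminus U}\Omega\le2\pi-\int_{B_R}\Omega+\int(1+R\lambda_r)_-\,d\theta-\frac\pi4.$$
This contradicts the assumption.
\end{proof}

We shall use Radon's inequality: for a $C^2$ arc $\Gamma$ and $y\notin\Gamma$,
\begin{equation}\label{radon}
\int_\Gamma\frac{|(x-y)\cdot v^\perp|}{|x-y|^2}\,d\ell\le\pi+\int_\Gamma|\dot\psi|\,d\ell.
\end{equation}
To see it, let $\theta_y=\arg(x-y)$. The integrand on the left is $|\dot\theta_y|$, and $\dot\theta_y$ has the sign of $\sin(\psi-\theta_y)$. So $|\dot\theta_y|\le|\dot\psi|-\frac d{d\ell}\arccos\cos(\psi-\theta_y)$ almost everywhere.

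\begin{lm}\label{length}
The Euclidean length of a geodesic inside any disc of radius $\rho$ is at most $C(\eta)\rho$.
\end{lm}

\begin{proof}
Fix a compact geodesic arc $x(\ell)$. Let $\Lambda<\infty$ be the supremum over all discs of its length in the disc divided by the radius. The assumptions are invariant under dilations, so we consider a disc $B$ of radius $1$. Let $\epsilon=\eta/20$, $N=4\pi/\epsilon$, $\delta=1/(4N)$ and $h=\epsilon\delta/100$.

Call a point $x$ heavy if $\int_{B(x,\delta)}|\Omega|>\epsilon$, and light otherwise. The heavy points are covered by at most $N$ discs of radius $2\delta$. The length spent at heavy points is therefore at most $\Lambda/2$.

Let $x$ be light, and let $\Gamma\subset B(x,2h)$ be a segment or a geodesic arc, of length at most $2h$. Let $I=\int_\Gamma|\nabla\lambda\cdot v^\perp|\,d\ell$. In both cases $\int_\Gamma|\dot\psi|\le I$. By \eqref{pot} and \eqref{radon},
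$$I\le\frac\epsilon{2\pi}(\pi+I)+\frac{4h}{\delta-2h},\qquad\text{hence}\qquad I\le\epsilon.$$

Suppose now that $x(\ell_1)$ is light, that $\ell_2\ge\ell_1+2h$, that $|x(\ell_2)-x(\ell_1)|\le\epsilon h$, and that the two tangents make an angle at most $\epsilon$. We close the arc $x|_{[\ell_1+h,\ell_2]}$ by the segment from $x(\ell_2)$ to $x(\ell_1+h)$. We have $|x(\ell_1+h)-x(\ell_2)-h\dot x(\ell_1)|\le2\epsilon h$, so each of the two corners turns by at most $4\epsilon$. The segment has $\int|\varkappa|\le\epsilon$. Since $9\epsilon<\eta$, this contradicts Lemma \ref{closed}.

Thus we can divide $B\times\mathbb S^1$ into $N'(\eta)$ cells such that, in each cell, the parameters of the light points lie in an interval of length $2h$. It follows that $\Lambda\le\Lambda/2+2hN'$.
\end{proof}

\section{Main result and outline of the proof}

\subsection{Main result}

\begin{df}\label{AF}
A smooth solution of \eqref{sys} is asymptotically flat if there are $\alpha<1$ and $b\in C^0(\mathbb S^1)$ such that, uniformly in $\theta$,
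$$r\partial_r\lambda\to-\alpha,\qquad r\tau\to b(\theta),\qquad rH\to-\tfrac12b(\theta)M_\theta,$$
and if the return map $h_\infty$ of $\psi'=\alpha+b(\theta)\cos(\psi-\theta)$ satisfies $h_\infty<\id+2\pi$. Its mass is $\mathfrak m=\varrho(h_\infty)/2\pi$.
\end{df}

The number $2\pi\mathfrak m$ is the rotation angle of the holonomy at infinity, that is, the deficit angle of the space-time. For constant $b$, the condition on $h_\infty$ is $|b|<1-\alpha$, which says that large circles are not trapped. The condition holds whenever $2\pi\alpha+\int|b|<2\pi$, so it holds for the smooth solutions of \cite{H1,H2}. It also holds whenever $\int b=0$, by comparison with $\alpha=1$, for which $h_\infty=\id+2\pi$.

We set
$$\q E=\frac1{2\pi}\int\mu,\qquad\q P=\frac1{2\pi}\int|j|.$$

\begin{thm}\label{main}
Let $\sigma>0$, and let $\mu,j\in C^\infty_{2+\sigma}$ with $|j|\le\mu$ and $\mu\not\equiv0$. Assume
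$$\q E+\q P<1.$$
For every $\ep>0$, the system \eqref{sys} has an asymptotically flat solution of the following form. There are $\alpha\in(0,1)$, $J\in\R$, $x_c\in\R^2$ and $b,B\in C^\infty(\mathbb S^1)$ such that, in polar coordinates centered at $x_c$,
\begin{align*}
\lambda&=-\alpha\chi(r)\ln r+\wht\lambda,\\
H&=-b(\theta)\frac{\chi(r)}{2r}M_\theta+e^{-\lambda}\frac{\chi(r)}{r^2}\Big(\big(J-(1-\alpha)B(\theta)\big)N_\theta-\frac{B'(\theta)}2M_\theta\Big)+\wht H,\\
\tau&=b(\theta)\frac{\chi(r)}r+e^{-\lambda}B'(\theta)\frac{\chi(r)}{r^2}+\wht\tau,
\end{align*}
with $\wht\lambda\in C^\infty_\beta$ and $\wht H,\wht\tau\in C^\infty_{\beta+1}$ for all $\beta<\min(\sigma,2-2\alpha)$. Moreover $b\ge0$, and
$$\frac1{2\pi}\int b\le\q P+\ep,\qquad0\le\q E-\alpha\le\frac{4(\q P+\ep)^2}{1-\q E},\qquad\mathfrak m\le\q E+\q P+\ep.$$
\end{thm}

\begin{thm}\label{nec}
If $|j|\le\mu$ and \eqref{sys} has an asymptotically flat solution, then
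$$\frac1{2\pi}\int\sqrt{\mu^2-|j|^2}\le\mathfrak m<1.$$
\end{thm}

Since $|j|\le|\dot u||\nabla u|$, the two theorems have the following consequence.

\begin{cor}\label{sharp}
Let $(u,\dot u)$ be such that $\mu,j\in C^\infty_{2+\sigma}$.
\begin{enumerate}
\item If $\int(|\dot u|+|\nabla u|)^2<4\pi$, then \eqref{sys} has an asymptotically flat solution. This applies in particular if $\int(\dot u^2+|\nabla u|^2)<2\pi$.
\item If $\dot u\cdot\nabla u=0$, such a solution exists if and only if $\int(\dot u^2+|\nabla u|^2)<4\pi$.
\end{enumerate}
The case $\dot u=0$ shows that the constant $4\pi$ in the first statement cannot be increased.
\end{cor}

Among rotationally invariant solutions, the coefficient of $\q P$ is optimal as well.

\begin{prp}\label{sym}
If $\mu$ and $j$ are rotationally invariant, the solution of Theorem \ref{main} can be chosen rotationally invariant. For all $E>P\ge0$ with $E+P>1$, there are smooth, compactly supported, rotationally invariant sources with $|j|\le\mu$ and $(\q E,\q P)=(E,P)$ which admit no rotationally invariant asymptotically flat solution.
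\end{prp}

\begin{rk}
The expansion in Theorem \ref{main} is that of \cite{H2}, whose decay assumption corresponds to $\sigma\in(1,2)$. In two respects \cite{H2} gives more for small data. It allows $\mu,j$ in a weighted $L^2$ space. It also lets one prescribe small functions $b$ (up to its first harmonics) and $B$, whereas here $\tau$ is produced by the proof. When $j\ne0$, we do not know a condition which is both necessary and sufficient.
\end{rk}

\begin{rk}
Theorem \ref{nec} fails without the condition on $h_\infty$. If $j=0$ and $\mu$ is radial with $\mu(0)>0$, then $\lambda=q=0$, $p^2=2\int_{-\infty}^s\hat\mu$, $w=p_s$ solves \eqref{cyl}, however large $\q E$ is.
\end{rk}

\subsection{Outline of the proof}

\paragraph{Solving \eqref{mom}.} Let $\Gamma$ be a geodesic ray issued from $x_0$ in the direction $v_0$. The measure $v\otimes v\,d\ell$ on $\Gamma$ solves \eqref{mom} with right-hand side $v_0\delta_{x_0}$. Superposing rays gives a solution $\Pi\ge0$ whose flux at infinity is close to $\int|j|$.

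\paragraph{Solving \eqref{ham}.} Given $\nu\ge0$, we solve $\Delta\lambda=\nu-\mu$ and look for a fixed point of $\nu\mapsto\det\Pi$. The positive curvature of $g$ is at most $\int\mu<2\pi$, so Lemma \ref{length} applies. It bounds $\Pi$ independently of $\nu$ as long as $\int\nu$ stays away from $2\pi$. We enforce this by a truncation.

\paragraph{Removing the truncation.} At a fixed point, Lemma \ref{hol} gives $\int\nu\le2\pi(\q E+\q P+\ep)<2\pi$, so the truncation is inactive.

\medskip
These steps are carried out in Sections \ref{secmom} and \ref{seclic}. Section \ref{secinf} gives the decay at infinity, and Section \ref{secfin} completes the proofs.

\section{The momentum constraint}\label{secmom}

In Sections \ref{secmom}--\ref{secinf} we make the assumptions of Theorem \ref{main}. They imply $\q P\le\q E$ and $\q P<\frac12$. We decrease $\ep$ so that $\q F=\q P+\ep$ satisfies
\begin{equation}\label{eps}
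\q E+\q F<1,\qquad\q F\le\tfrac12,\qquad\q F<\tfrac{16}{15}\q E,
\end{equation}
and we fix $a\in(\q E+\q F,1)$.

\begin{lm}\label{source}
There is a smooth function $S\ge0$ on $\R^2\times\mathbb S^1$ with $\int Sv\,d\psi=j$ and $\iint S\le2\pi\q F$. For large $r$, it vanishes where $|\phi|\ge\frac{3\pi}4$, and $\hat S$ is $O(e^{-\sigma s})$ together with all its derivatives in $(s,\theta,\phi)$.
\end{lm}

\begin{proof}
Let $k(\phi)\ge0$ be smooth, even, not identically zero and supported in $(-\frac{3\pi}4,\frac{3\pi}4)$, with $\int k\cos\phi=0$. Let $n=\sqrt{|j|^2+\delta^2}$, and set
$$S_0=\frac n{2\pi}\,\frac{1-|j/n|^2}{|v-j/n|^2},\qquad S_1=k(\phi)\Big(\Lambda r^{-2-\sigma}+\frac{j\cdot e_r\cos\phi}{\int k\cos^2}+\frac{j\cdot e_\theta\sin\phi}{\int k\sin^2}\Big).$$
Both have first moment $j$. We have $\int S_0\,d\psi=n$, and $S_1\ge0$ if $\Lambda$ is large. We take $S=(1-\chi(r/R))S_0+\chi(r/R)S_1$, with $R$ large and then $\delta$ small.
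\end{proof}

We call $\nu\in L^\infty_{loc}$ admissible if $\nu\ge0$ and $\int\nu\le2\pi a$. We then define $\lambda=\lambda_\nu$ by \eqref{pot} with $\Omega=\mu-\nu$. Section \ref{secgeo} applies with $\eta=2\pi(1-\q E)$. Let $(x(\ell),v(\ell))$ be the geodesic equal to $(x,v)$ at $\ell=0$. We define
\begin{equation}\label{deff}
f(x,v)=\int_0^\infty e^{\lambda(x)-\lambda(x(-\ell))}S(x(-\ell),v(-\ell))\,d\ell,\qquad\Pi_\nu=\int f\,v\otimes v\,d\psi\ge0.
\end{equation}

\begin{prp}\label{prpmom}
Let $\nu$ be admissible.
\begin{enumerate}
\item[(i)] We have $|\Pi_\nu|\le C_0\langle x\rangle$, with $C_0$ independent of $\nu$.
\item[(ii)] If admissible functions $\nu_n$ are locally uniformly bounded and tend to $\nu$ as distributions, then $\Pi_{\nu_n}\to\Pi_\nu$ pointwise.
\item[(iii)] The function $f$ is locally H\"older continuous. If $\nabla\lambda$ is $C^1$, or $C^{n,1/2}_{loc}$ with $n\ge1$, then so is $f$.
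\item[(iv)] If $\nu$ is smooth, then $\Pi_\nu$ solves \eqref{mom}, and $\limsup_{r\to\infty}L_r\le2\pi\q F$.
\end{enumerate}
\end{prp}

The proof relies on the next two lemmas.

\subsection{The conformal factor along a geodesic}

\begin{lm}\label{weight}
For every geodesic $\Gamma$ and every $\rho\ge\langle x\rangle$,
$$\int_{\Gamma\cap B_\rho}e^{\lambda(x)-\lambda(y)}\,d\ell(y)\le C\rho\,(\rho/\langle x\rangle)^{\q E},$$
with $C$ independent of $\nu$.
\end{lm}

\begin{proof}
The contribution of $\mu$ to $\lambda$ is $-\q E\ln\langle x\rangle+O(1)$. We may assume $\nu\ne0$. Let $\bar\nu$ be the probability measure proportional to $\nu$. By Jensen's inequality, the contribution of $\nu$ to $e^{\lambda(x)-\lambda(y)}$ is at most
$$\int\Big(1+\frac{|x-y|}{|y-y'|}\Big)^ad\bar\nu(y')\le1+(2\rho)^a\int|y-y'|^{-a}\,d\bar\nu(y').$$
Since $a<1$, Lemma \ref{length} gives $\int_{\Gamma\cap B_\rho}|y-y'|^{-a}d\ell(y)\le C\rho^{1-a}$ for every $y'$.
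\end{proof}

Let $t$ denote the arc length on the cylinder, $dt=d\ell/r$. The lemma has the following consequence. If $\Gamma$ is a geodesic arc of $t$-length at most $1$ which starts at a level $s\ge0$, and if $z'$ has level in $[0,s+C_1]$, then
\begin{equation}\label{wcyl}
\int_\Gamma e^{\Phi(z')-\Phi}\,dt\le C(C_1).
\end{equation}

\subsection{Geodesics near infinity}

From now on, constants other than $C_0$ may depend on $\nu$. Let
$$\alpha=\frac1{2\pi}\int\Omega\le\q E,\qquad\kappa=1-\alpha>0.$$
We fix $c>0$ with $c\le\min(1,\sigma/2)$ and $\kappa\sin\phi\ge4c\phi$ on $[0,\frac{15\pi}{16}]$. The function
$$m(s)=\int e^{-c|s-\ln|y||}\,|\Omega(y)|\,dy$$
is integrable, tends to $0$ as $s\to\infty$, and satisfies $m(s')\le e^{c|s-s'|}m(s)$.

\begin{lm}\label{out}
We have $\int(1+r\lambda_r)_-\,d\theta\to0$ as $r\to\infty$. There are $s_1$ and $t_*$ with the following property. Every geodesic starting at a level $s_0\ge s_1$ with $|\phi_0|\le\frac{7\pi}8$ satisfies, for $t\ge0$,
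\begin{equation}\label{phi}
|\phi(t)|\le|\phi_0|e^{-2ct}+Cm(s(t)),\qquad Cm(s(t))\le\tfrac\pi{20}.
\end{equation}
For $t\ge t_*$ it has $|\phi|\le\frac\pi{10}$ and $\dot s\ge\frac12$. Moreover $\int_0^\infty|\phi|\,dt\le C$.
\end{lm}

We call these geodesics \emph{outgoing}. They stay above the level $s_0-t_*$.

\begin{proof}
Write $\nabla_z\Phi=(\kappa(s),0)+E$, where $\kappa(s)=1-\frac1{2\pi}\int_{B_r}\Omega$ tends to $\kappa$. In Euclidean terms,
$$E=-\frac r{2\pi}\int\Big(\frac{x-y}{|x-y|^2}-\mathbf 1_{|y|<r}\frac x{r^2}\Big)\Omega(y)\,dy.$$
Consider an arc of $t$-length at most $1$ starting at level $s$. For $|s-\ln|y||\le3$ we use \eqref{radon}. For the other $y$, the kernel is $O(r^{-1}\min(|y|/r,r/|y|))$. We obtain
$$\int|E\cdot v^\perp|\,dt\le Cm(s)\Big(1+\int|d\psi|\Big).$$
Applied to arcs of circles, this gives the first claim. On a geodesic arc we have $\int|d\psi|\le1+\int|E\cdot v^\perp|\,dt$, so that $\int|E\cdot v^\perp|\,dt\le Cm(s)$ for large $s$.

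The geodesic equations are
$$\dot s=\cos\phi,\qquad\dot\theta=\sin\phi,\qquad\dot\phi=-\kappa(s)\sin\phi+E\cdot v^\perp.$$
As long as $|\phi|\le\frac{15\pi}{16}$ and $s$ is large, we have $\frac d{dt}|\phi|\le-2c|\phi|+|E\cdot v^\perp|$. This gives the first inequality in \eqref{phi}. Choose $t_*$ with $e^{-2ct_*}=\frac1{20}$. Then choose $s_1$ so large that the preceding estimates hold, with $Cm\le\frac\pi{20}$, above the level $s_1-t_*-1$. A continuity argument gives \eqref{phi} for all $t$. The last claims follow, since $m$ is integrable.
\end{proof}

We take $s_1\ge t_*+2$, and so large that $S=0$ for $s\ge s_1$, $|\phi|\ge\frac{3\pi}4$. A geodesic which reaches a level for the first time from below has $|\phi|\le\frac\pi2$. By Lemma \ref{length}, all geodesics are unbounded, so they are all eventually outgoing. A geodesic issued from the support of $S$ is outgoing either from the start or from its first arrival at the level $s_1$. By \eqref{phi}, $f$ is supported in $|\phi|\le\frac{4\pi}5$ above the level $s_1$.

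\subsection{Proof of Proposition \ref{prpmom}}

(i) By Lemma \ref{weight}, the part of the geodesic in $B_{\langle x\rangle}$ contributes at most $C\langle x\rangle$ to $f$. The part in a dyadic annulus of radius $\rho\ge\langle x\rangle$ contributes at most $C\rho^{\q E-1-\sigma}$, and these terms are summable.

(ii) The functions $\lambda_{\nu_n}$ converge to $\lambda_\nu$ in $C^1_{loc}$, so the geodesic flows converge on bounded intervals. Fix $(x,v)$. For all large $R$, the geodesic of $\lambda_\nu$ issued from $(x,-v)$ leaves $B_R$ with $|\phi|\le\frac\pi{10}$. For large $n$, the geodesic of $\lambda_{\nu_n}$ leaves $B_R$ at a nearby parameter with $|\phi|\le\frac\pi4$. By Lemma \ref{out} and the inequality $(\mu-\nu_n)_+\le\mu$, Lemma \ref{noreturn} applies to $\lambda_{\nu_n}$ if $R$, and then $n$, are large. So these geodesics do not return to $B_R$. Their remaining part contributes $O(R^{\q E-1-\sigma})$, uniformly in $n$. Hence $f$ converges pointwise, and we conclude by (i).

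(iii) Let $x\in B_R$ with $\ln R\ge s_1$. A geodesic arc from the support of $S$ to $x$ stays below the level $\ln R+t_*+1$, since otherwise it would be outgoing from that level or a higher one. By Lemma \ref{length}, the integral in \eqref{deff} can be restricted to $\ell\le CR$. So $f$ has the local regularity of the flow of $\q Y$.

(iv) By definition, $\q Y(e^{-\lambda}f)=e^{-\lambda}S$. The divergence of $\q Y$ is $-\q Y\lambda$, so this equation reads
\begin{equation}\label{kin}
v\cdot\nabla_xf+\partial_\psi\big(f\,\nabla\lambda\cdot v^\perp\big)=S.
\end{equation}
We multiply by $v$ and integrate in $\psi$. Since $v^\perp\otimes v^\perp=I-v\otimes v$, we obtain \eqref{mom}.

Integrating \eqref{kin} over $B_r\times\mathbb S^1$ gives $\iint rf\cos\phi\,d\psi\,d\theta\le2\pi\q F$. For large $r$, the values of $f$ where $\cos\phi\le0$ come only from sources at $t$-distance at most $t_*$. There $rf=O(r^{-\sigma})$, by \eqref{wcyl}. Therefore
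$$L_r\le\iint rf|\cos\phi|\,d\psi\,d\theta\le2\pi\q F+O(r^{-\sigma}).$$
This proves the proposition.\qed

\section{The Lichnerowicz equation}\label{seclic}

\begin{prp}\label{prpham}
There is a smooth admissible $\nu$ with $\nu=\det\Pi_\nu$. The pair $(\lambda_\nu,\Pi_\nu)$ solves \eqref{mom}--\eqref{ham}, and
$$\alpha>0,\qquad(\q E-\alpha)(1-\alpha)\le4\q F^2.$$
\end{prp}

\begin{proof}
\emph{The fixed point.} Let $X$ be the set of admissible $\nu$ with $\nu\le C_0^2\langle x\rangle^2$. It is convex, compact and metrizable in the topology of distributions. Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\pi(\q E+\q F+a)]$ and to $0$ on $[2\pi a,\infty)$. We set
$$\q T\nu(x)=\vartheta\big(N(|x|)\big)\det\Pi_\nu(x),\qquad N(r)=\int_{B_r}\det\Pi_\nu.$$
Then $\int\q T\nu=\int_0^{N(\infty)}\vartheta\le2\pi a$. By Proposition \ref{prpmom}(i) and (ii), $\q T$ maps $X$ continuously into itself. The Schauder--Tychonoff theorem gives a fixed point $\nu$. It is smooth, by Proposition \ref{prpmom}(iii) and interior regularity for $\Delta\lambda=\nu-\mu$, used alternately.

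\emph{The truncation is inactive.} Write $\Pi=\Pi_\nu$. The pair $(\lambda,\Pi)$ has momentum density $j$ and energy density
$$\det\Pi-\Delta\lambda=\mu+(\det\Pi-\nu)\ge\mu\ge|j|.$$
By Lemma \ref{hol}(i), $A_r+L_r\ge0$. Letting $r\to\infty$, we find
$$\int_0^{N(\infty)}\vartheta=\int\nu\le2\pi(\q E+\q F).$$
This forces $N(\infty)\le2\pi(\q E+\q F)$. Hence $\vartheta(N)\equiv1$ and $\nu=\det\Pi$.

\emph{Positivity of $\alpha$.} Let $\Pi'\ge0$ be given by the construction of Section \ref{secmom}, with the same $\nu$ and with $-j$ in place of $j$. Suppose that $\alpha\le0$, and consider the pair $(\lambda,\Pi+\frac25\Pi')$. Its energy density is at least $\mu$, because the determinant is monotone on nonnegative matrices. Its momentum density is $\frac35j$. Since $\q F\le\frac12$, it satisfies
$$\limsup\frac{A_r+L_r}{2\pi}\le\frac75\q F<1,\qquad\limsup\frac{D_r}{2\pi}\le\sqrt{\frac{49}{25}\q F^2+\frac14}-\frac12\le\frac34\q F.$$
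Lemma \ref{hol} gives $\frac45\q E\le\frac34\q F$, which contradicts \eqref{eps}.

\emph{The last inequality.} If $1-\alpha\le2\q F$, it follows from $\q E-\alpha<1-\alpha$. Otherwise let $1\le t<(1-\alpha)/(2\q F)$. The pair $(\lambda,t(\Pi+\Pi'))$ has no momentum, and its energy density is at least $\mu+(t^2-1)\nu$. By Lemma \ref{hol}(i) and (ii),
$$\q E+(t^2-1)(\q E-\alpha)\le\alpha+2t\q F.$$
So $\q E-\alpha\le2\q F/t$, and we let $t$ tend to $(1-\alpha)/(2\q F)$.
\end{proof}

\section{Behavior at infinity}\label{secinf}

We now study the solution given by Proposition \ref{prpham}. Derivatives are taken on the cylinder. We set $\wht\Phi=\Phi-\kappa s$ and $\beta_*=\min(\sigma,2\kappa)<2$. A quantity at level $s$ is said to be $\q O(d)$ if it is $O(e^{(d+\epsilon)s})$ for every $\epsilon>0$.

\begin{prp}\label{prpinf}
We have, together with all derivatives,
$$p=\q O(0),\qquad q=\q O(-\beta_*/2),\qquad w=\q O(-\beta_*),\qquad\hat\Omega=\q O(-\beta_*).$$
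\end{prp}

Let $F=rf$. Then $p$, $q$ and $w$ are the integrals in $\phi$ of $F\cos^2\phi$, $F\cos\phi\sin\phi$ and $F\sin^2\phi$. For a large $s_2$, let $\chi_2(s)$ increase smoothly from $0$ to $1$ on $[s_2,s_2+1]$. The function $\chi_2F$ solves the cylindrical form of \eqref{kin} with the source
$$\Sigma=\chi_2\hat S+\chi_2'F\cos\phi.$$
This source is supported in $\{s\ge s_2,\ |\phi|\le\frac{4\pi}5\}$, and all its derivatives are $O(e^{-\sigma s})$. For $s\ge s_2+1$ we thus have
\begin{equation}\label{back}
F(z,\phi)=\int_0^\infty e^{\Phi(z)-\Phi(z(-t))}\,\Sigma(z(-t),\phi(-t))\,dt.
\end{equation}
Only arcs of outgoing geodesics contribute. They have $t\le2s+C$, and they stay below the level $s+C$.

\subsection{Decay of the solution}

Let $\Theta(s_0,s)$ be the supremum of $|\phi|$ at level $s$ over the outgoing geodesics starting at level $s_0$.

\begin{lm}\label{disp}
We have $p+w\le C$ and $w\le Ce^{-\sigma s}+C\int_{s_2}^se^{-\sigma s_0}\Theta(s_0,s)^2\,ds_0$.
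\end{lm}

\begin{proof}
By \eqref{wcyl}, the sources at levels $s_0\ge s-t_*-1$ contribute $O(e^{-\sigma s})$ to $F$. We consider the others.

Along an outgoing geodesic issued from $z_0$, let $l(t)=\int_0^te^\Phi$ be the length for $g$. The Gauss curvature satisfies $K\le e^{-2\Phi}\hat\mu$. We split the geodesic into unit arcs and use \eqref{wcyl}:
\begin{align*}
\int K_+\,l\,dl&\le\int_0^\infty\hat\mu(z(t))\int_0^te^{\Phi(z(t'))-\Phi(z(t))}\,dt'\,dt\\
&\le C\sum_{n\ge0}(n+1)e^{-\sigma(s_0+n/2)}\le\frac12
\end{align*}
if $s_2$ is large. Let $y$ be the Jacobi field, $y''+Ky=0$ in the variable $l$, with $y(0)=0$ and $y'(0)=1$. Comparison with the equation $y''+K_+y=0$ gives $y\ge l/2$. By \eqref{wcyl} and the Cauchy--Schwarz inequality, $l(t)\ge e^{\Phi(z(t))}/C$ for $t\ge1$. Hence
\begin{equation}\label{jac}
e^{\Phi(z(t))}\le Cy\qquad\text{for }t\ge1.
\end{equation}

If $s>s_0+t_*+1$, each outgoing geodesic from $z_0$ crosses the level $s$ once, transversally. Since $y\ne0$, the lifted polar angle of the crossing is strictly monotone in $\phi_0$. It differs from $\theta_0$ by at most $\int|\phi|\,dt\le C$. So a bounded number of outgoing geodesics join $z_0$ to a given point $z$ of level $s$.

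We integrate \eqref{back} in $\phi$ and change variables from $(t,\phi)$ to $z_0=z(-t)$. The Jacobian is $e^{-\Phi(z_0)}y$. Indeed, by conservation of the Wronskian, the normalized Jacobi fields vanishing at the two ends have the same size at the opposite ends. The contribution of the sources under consideration to $\int F\,d\phi$ is therefore
$$\int\sum\frac{e^{\Phi(z)}}y\,\Sigma(z_0,\phi_0)\,dz_0,$$
where the sum runs over the geodesics from $z_0$ to $z$. We conclude by \eqref{jac}. For $w$, each term carries the additional factor $\sin^2\phi\le\Theta^2$.
\end{proof}

By \eqref{phi}, $\Theta\le Ce^{-2c(s-s_0)}+Cm(s)$. Since $0\le\hat\nu\le pw$, the lemma gives
$$|\hat\Omega|\le Ce^{-cs}+Cm(s)^2.$$
We insert this in the definition of $m$. For large $s_3$ and $s\ge s_3$,
$$m(s)\le C(s_3)e^{-cs/2}+C\Big(\sup_{s'\ge s_3}m(s')\Big)\int_{s_3}^\infty e^{-c|s-s'|}m(s')\,ds'.$$
If $s_3$ is large enough, the last operator has norm less than $\frac12$ both on $L^\infty$ and on $e^{-cs/2}L^\infty$. Iterating the inequality, we get $m=O(e^{-cs/2})$. Hence $\hat\Omega=O(e^{-cs})$.

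Suppose now that $\hat\Omega=\q O(-d)$ for some $d>0$, and let $0<d'<\min(d,\kappa)$. Since $d'<1$, \eqref{pot} gives $\nabla\wht\Phi=O(e^{-d's})$. Along an outgoing geodesic,
$$\frac d{dt}|\phi|\le-\kappa(1-|\phi|)|\phi|+Ce^{-d's},\qquad\int|\phi|\,dt\le C.$$
By Gronwall's lemma,
\begin{equation}\label{theta}
\Theta(s_0,s)\le Ce^{-d'(s-s_0)}.
\end{equation}
Lemma \ref{disp} then shows that $w$ and $\hat\Omega$ are $\q O(-\min(\beta_*,2d))$. After finitely many steps we reach the rate $\beta_*$. Since $q^2\le pw$, this proves Proposition \ref{prpinf} without derivatives.

\subsection{Estimates for the derivatives}

By interpolation on unit squares, it remains to prove that all derivatives of $p,q,w$ are $\q O(0)$.

\paragraph{Exponential bounds.} At level $s$, $\nabla\wht\Phi$ is log-Lipschitz with constant $Ce^{-cs}$. Consider two backward trajectories, one of which contributes to \eqref{back}. As long as their distance $\delta$ in the variables $(z,\phi)$ is at most $\frac12$, it satisfies
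$$\dot\delta\le C\delta+Ce^{-cs(t)}\delta\ln(1/\delta),\qquad\text{where}\quad\int e^{-cs(t)}dt\le C.$$
This is a linear inequality for $\ln(1/\delta)$. It gives $\delta(t)\le e^{Ct}\delta(0)^\gamma$ for a fixed $\gamma>0$. Thus $F$ and $\hat\Omega$ have local $C^\gamma$ norms $O(e^{Cs})$. By interpolation, $\hat\Omega$ decays exponentially in $C^{\gamma'}$ for some $\gamma'>0$. By Schauder estimates, $\nabla\wht\Phi$ decays exponentially in $C^{1,\gamma'}$.

The geodesic field now has a bounded Lipschitz constant. Suppose that $\nabla\wht\Phi$ is exponentially bounded in $C^{n,\gamma'}$, with $n\ge1$. By the variational equations, so is the flow for $t\le2s+C$. Hence so are $F$ and $\hat\Omega$, and $\nabla\wht\Phi$ is exponentially bounded in $C^{n+1,\gamma'}$. By induction, every derivative of $\hat\Omega$ is exponentially bounded.

\paragraph{A forward representation.} Let $(Z,\phi)(t;z_0,\phi_0)$ be the outgoing geodesic issued from $(z_0,\phi_0)$, with $s_0>s_2-1$. We write $D$ for derivatives in $z_0$, and here $v=(\cos\phi,\sin\phi)$. The linearized equations with forcing terms are
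\begin{equation}\label{lin}
\dot U=v^\perp V+g_1,\qquad\dot V=-(\kappa\cos\phi+\nabla\wht\Phi\cdot v)V+\nabla^2\wht\Phi(v^\perp,U)+g_2.
\end{equation}
If $s_2$ is large, the damping coefficient is at least $\kappa/2$ for $t\ge t_*$, and $\int|\nabla^2\wht\Phi|\,dt$ is small. For zero initial data we therefore have
$$\sup_{[0,t]}|V|+\int_0^t|V|\le C\int_0^t\big(|\nabla^2\wht\Phi||U|+|g_2|\big),$$
and, after absorbing the first term on the right,
\begin{equation}\label{linest}
\sup_{[0,t]}(|U|+|V|)\le C\int_0^t(|g_1|+|g_2|).
\end{equation}
We apply this to $(DZ-I,D\phi)$, for which $g_1=0$ and $|g_2|\le|\nabla^2\wht\Phi|$. For large $s_2$ we get $|DZ-I|+|D\phi|\le\frac12$. So $z_0\mapsto Z$ is a diffeomorphism onto its image, for each $(t,\phi_0)$.

The flow preserves the measure $e^\Phi dz\,d\phi$. By \eqref{back}, $F\,dz\,d\phi$ is thus the integral over $t$ of the images of $\Sigma\,dz_0\,d\phi_0$ under the flow. Consequently
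\begin{equation}\label{forw}
\begin{pmatrix}p&q\\q&w\end{pmatrix}(z)=\int_0^{2s+C}\!\!\int\left[\frac{\Sigma(z_0,\phi_0)}{\det DZ}\,v\otimes v\right]_{z_0=Z^{-1}(z)}d\phi_0\,dt,
\end{equation}
where the integrand is extended by zero outside the image of $Z$.

\paragraph{Improving the bounds.} Fix $n\ge1$. Let $d$ be the least nonnegative number such that $\nabla^i\hat\Omega=\q O(id)$ for $0\le i\le n$. Interpolating with the exponential bound for $\nabla^{n+1}\hat\Omega$, and using Schauder estimates with a small H\"older exponent, we get $\nabla^{i+2}\wht\Phi=\q O(id)$ for $0\le i\le n$.

We claim that $D^{i+1}(Z,\phi)=\q O(id)$ for $0\le i\le n$, uniformly in $(t,\phi_0)$, where $s$ is the level of $Z$. This is known for $i=0$. For $i\ge1$, $D^{i+1}(Z,\phi)$ solves \eqref{lin} with zero initial data. Each term of the forcing is a product of $l\ge2$ factors $D^{i_k}(Z,\phi)$, with $\sum i_k=i+1$, and of a coefficient involving at most $l+1$ derivatives of $\wht\Phi$. By induction its order is $(i+1-l)d+(l-1)d=id$. The claim follows from \eqref{linest}, since $t\le2s+C$. The same count gives $\nabla^{i+1}Z^{-1}=\q O(id)$.

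We now differentiate \eqref{forw} $i$ times, $0\le i\le n$. We obtain $\nabla^ip=\q O(id)$. Each term in $\nabla^iq$ or $\nabla^iw$ contains either a derivative of $\phi$ or a factor $\sin\phi$. A derivative of $\phi$ of order $k\ge1$ is $\q O((k-1)d)$, which gains $d$. A factor $\sin\phi$ gains $c$, because $e^{-\sigma s_0}|\phi|\le Ce^{-cs}$ by \eqref{theta}. Hence $\nabla^iq$, $\nabla^iw$ and $\nabla^i\hat\nu=\nabla^i(pw-q^2)$ are $\q O(id-\min(c,d))$. If $d>0$, we could replace $d$ by $d-\min(c,d)/n$, contrary to its definition. So $d=0$, and Proposition \ref{prpinf} is proved.\qed

\section{Proofs of the main results}\label{secfin}

\begin{proof}[Proof of Theorem \ref{main}]
We take the solution of Proposition \ref{prpham}. By Proposition \ref{prpinf}, $\Omega\in C^\infty_{2+\beta}$ for all $\beta<\beta_*$. We expand the logarithm in \eqref{pot}, and we add a constant to $\lambda$, which does not affect \eqref{sys}. This gives
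$$\lambda=-\alpha\ln|x-x_c|+\q O(-\beta_*),$$
with all derivatives. Here $x_c=\frac1{2\pi\alpha}\int y\,\Omega(y)\,dy$ if $\beta_*>1$, and $x_c=0$ otherwise.

We now center the coordinates at $x_c$. The polar frame rotates by $O(1/r)$. So $q$ changes by $O(|p|/r)$ and $w$ by $O(|q|/r+|p|/r^2)$, up to smaller terms. As $\beta_*<2$, Proposition \ref{prpinf} remains true. In the new coordinates $\wht\Phi=\q O(-\beta_*)$, and \eqref{cyl} becomes
$$q_s+\kappa q=\q O(-\beta_*),\qquad p_s+q_\theta=\q O(-\beta_*),$$
with all derivatives. Integrating in $s$, we find smooth functions $Q$ and $b$ such that
$$q=Q(\theta)e^{-\kappa s}+\q O(-\beta_*),\qquad p=b(\theta)+\kappa^{-1}Q'(\theta)e^{-\kappa s}+\q O(-\beta_*),$$
where $Q=0$ if $\beta_*\le\kappa$. We write $Q=\kappa B-J$ with $\int B=0$. Since
$$\tau=\frac{p+w}r,\qquad H=\frac{w-p}{2r}M_\theta-\frac qrN_\theta,\qquad e^{-\kappa s}=\frac{e^{-\lambda}}r+\q O(-\beta_*),$$
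we obtain the stated expansion.

The function $b$ is the limit of $p\ge0$, and this limit does not depend on the center. Proposition \ref{prpmom}(iv) gives $\int b\le2\pi\q F$. Thus
$$h_\infty\le\id+2\pi(\alpha+\q F),\qquad\alpha+\q F\le\q E+\q F<1.$$
The solution is therefore asymptotically flat, and $\mathfrak m\le\q E+\q F$. The bounds on $\alpha$ follow from Proposition \ref{prpham} and $\alpha\le\q E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
By Definition \ref{AF}, the right-hand side of \eqref{transp} converges uniformly to $\alpha+b(\theta)\cos(\psi-\theta)$. So $h_r\to h_\infty$ uniformly, and $h_r<\id+2\pi$ for large $r$. By Lemma \ref{hol}(ii),
$$\int\sqrt{\mu^2-|j|^2}\le\varrho(h_\infty)\le\max(h_\infty-\id)<2\pi.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym}]
For invariant sources, $S$ is invariant, and we can restrict $X$ to radial functions. This gives the first claim.

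For the second, take $\hat j=k(s)e_\theta$, where $k\ge0$ is supported in a short interval $I$ and $\int k\,ds=P$. Take $\hat\mu\ge k$ with $\int\hat\mu\,ds=E$, such that $\hat\mu\ge\frac14$ on $I$ and
\begin{equation}\label{ring}
\int_I(\hat\mu+k)\,ds>1+\frac{|I|}4.
\end{equation}
Suppose that an invariant asymptotically flat solution exists. By Lemma \ref{hol}(ii), $h_r<\id+2\pi$ for all $r$. Equation \eqref{transp} is the autonomous equation $\phi'=-\Phi_s+p\cos\phi+q\sin\phi$, so this means $\Phi_s>\sqrt{p^2+q^2}$.

Let $y=\sqrt{\Phi_s^2-p^2}$, so that $|q|<y\le\Phi_s$. By \eqref{cyl},
$$yy'=-\Phi_s(q^2+\hat\mu),\qquad q'=-\Phi_sq+k.$$
Hence $y\le y(-\infty)=1$, and $q=0$ at the left end of $I$. On $I$ we have $q(y-q)\le\frac14\le\hat\mu$, and therefore
$$(y-q)'=\frac{\Phi_s}y\big(q(y-q)-\hat\mu\big)-k\le\frac14-\hat\mu-k.$$
By \eqref{ring}, $y-q$ is negative at the right end of $I$, which is a contradiction.
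\end{proof}

\end{document}
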